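\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Relative twisting and free hypergeometric densities]{Relative twisting of quantum automorphism groups and the free hypergeometric densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for $C^*$-algebras $B,B'$ of the same finite dimension, the twisting $A_{aut}(B')\simeq A_{aut}(B)^\sigma$ can be chosen to be trivial over any common subalgebra on which the canonical traces agree. The resulting Haar-preserving identification of subalgebras persists for arbitrary $\delta$-forms with the same $\delta$, even when no twisting exists. In this way every nondegenerate free hypergeometric variable is modelled over $SU_q(2)$. We compute the free hypergeometric laws for all parameters, and we prove that they superconverge, individually and jointly. This answers three questions of Banica, Bichon and Curran.
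\end{abstract}

\maketitle

\section*{Introduction}

The quantum symmetries of a finite dimensional $C^*$-algebra $B$ are described by Wang's Hopf algebra $A_{aut}(B)$ \cite{wan}. Two results explain how it depends on $B$:
\begin{enumerate}
\item Banica, Bichon and Curran \cite{bbc} proved $A_{aut}(\mathbb C_\sigma[G])\simeq A_{aut}(\mathbb C[G])^\sigma$ for finite groups $G$. They also found a subalgebra on which this twisting is trivial.
\item De Rijdt and Vander Vennet \cite{dva} classified the quantum automorphism groups of $\delta$-forms up to monoidal equivalence. Brannan, Elzinga, Harris and Yamashita \cite{behy} then wrote each $A_{aut}(B)$ as an explicit twist of $A_s(N)=A_{aut}(\mathbb C^N)$, with $N=\dim B$.
\end{enumerate}

For probabilistic purposes, what matters is the subalgebra in (1). If $p_{ij}$ are the standard generators of $A_s(N)$, the free hypergeometric variables of \cite{bbc} are:
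$$X(n,m,N)=\sum_{i=1}^n\sum_{j=1}^mp_{ij}$$

It follows from (1) that $X(n,n,n^2)$ has the law of $nu_{11}^2\in A_o(n)$, which was computed by Banica, Collins and Zinn-Justin \cite{bcz}. Up to symmetries and degenerate cases, we know of no other parameters for which the law has been found. See \cite{ba3} for a recent account.

We first prove a relative form of the twisting theorem, containing the twistings in (1) and (2). Given $B,B'$ of equal dimension, and any trace-preserving isomorphism between subalgebras $C\subset B$ and $C'\subset B'$, there is a twisting which restricts to an algebra isomorphism
$$A(C,C)\simeq A'(C',C')$$
between the algebras generated by the corresponding coefficients. Such an isomorphism still exists for non-tracial $\delta$-forms, with $\dim B\neq\dim B'$. Taking $B=\mathbb C^N$ and $B'=M_2(\mathbb C)$, we obtain a model for $X(n,m,N)$ over $SU_q(2)$, where $q+q^{-1}=\sqrt N$.

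We then compute the law. Up to symmetries and elementary cases we have $N\geq5$ and $2\leq n,m\leq N/2$, and here the answer is:
$$\left(1-\frac{nm}{N}\right)_+\delta_0+\frac{\sqrt{1-4/N}}{2\pi}\,\sqrt{4R^2-(x-c)^2}\,\sum_{t\in T}\frac{dx}{|x-c-R(t+t^{-1})|}$$

The family $T$ consists of four explicit geometric progressions of ratio $q^2$, and:
$$c=1+\frac{(n-2)(m-2)}{N-4},\qquad R^2=\frac{(n(N-n)-N)(m(N-m)-N)}{N(N-4)^2}$$

The continuous part is the Askey-Wilson weight that Koornwinder \cite{koo} obtained on $SU_q(2)$. His theorem suggested the formula, but our proof is independent of it, and uses the reflection functors of Kruglyak, Rabanovich and Samoilenko \cite{krs}.

This settles questions (3) and (4) of \cite[Section 4]{bbc}; for the latter, a negative answer was expected there. We also settle question (5), on superconvergence. Moreover, we prove strong convergence for families of free hypergeometric variables, which is a counterpart for $A_s(N)$ of a theorem of Brannan \cite{bra} for $A_o(n)$.

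Section 1 contains the twisting results, and section 2 the model over $SU_q(2)$. The laws are computed in section 3, and their limits are studied in section 4. In section 5 we indicate what remains open.

\section{The relative twisting}

Let $B$ be a finite dimensional $C^*$-algebra with $\dim B\geq4$, and let $\psi=Tr(\rho\,\cdot)$ be a faithful state, where $Tr$ is the sum of the usual traces of the matrix blocks. We set $\langle x,y\rangle=\psi(x^*y)$. We say that $\psi$ has \emph{index} $N$ if the multiplication $\mu:B\otimes B\to B$ satisfies $\mu\mu^*=N$, that is, if $\psi$ is a $\delta$-form with $\delta^2=N$. The canonical trace has index $\dim B$, and a faithful state on a matrix algebra has index $Tr(\rho^{-1})$.

Assume that $\psi$ has index $N$. Let $A=A_{aut}(B,\psi)$ be Wang's Hopf $*$-algebra, with its universal $\psi$-preserving coaction $\Phi:B\to B\otimes A$. We omit $\psi$ when it is the canonical trace. The Haar functional $\int$ is a faithful state on $A$.

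For a noncrossing partition $\pi\in NC(k,l)$, define $T_\pi:B^{\otimes k}\to B^{\otimes l}$ by
\begin{equation}\label{tpi}
\langle x_1\otimes\ldots\otimes x_l,T_\pi(y_1\otimes\ldots\otimes y_k)\rangle=\prod_{V\in\pi}\psi(x_V^*y_V)
\end{equation}
where $x_V,y_V$ are the products, from left to right, of the entries lying in the block $V$. We use the following facts from \cite{ba1}, \cite{ba2}, in the form given in \cite{pit}, \cite{fpi}.
\begin{enumerate}
\item[(F1)] The maps $T_\pi$ form a basis of the intertwiners $B^{\otimes k}\to B^{\otimes l}$. Taking adjoints corresponds to reflecting partitions, and $T_\pi T_\tau=N^eT_{\pi\tau}$, with $e$ depending only on $\pi,\tau$.
\item[(F2)] The irreducible comodules are $V_0=\mathbb C$, $V_1=1^\perp$, $V_2,\ldots$, with $V_{k+1}\subset V_1\otimes V_k$, and $V_1\otimes V_k\simeq V_{k-1}\oplus V_k\oplus V_{k+1}$ for $k\geq1$.
\end{enumerate}

Thus the numbers $d_k=\dim V_k$ are strictly increasing, and depend only on $\dim B$. Also, $V_k\subset B^{\otimes k}$ is the orthogonal complement of the ranges of the intertwiners coming from lower tensor powers. So the projection $f_k$ onto $V_k$ is a combination of the $T_\pi$, with coefficients depending only on $N$.

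\begin{definition}
For $x,y\in B$ we set $\omega_x=N\,Tr(\rho^{1/2}x\rho^{1/2}\,\cdot)$, and:
$$X(x,y)=(\omega_x\otimes id)\Phi(y)$$
For unital $*$-subalgebras $C,D\subset B$, we let $A(C,D)\subset A$ be the algebra generated by the elements $X(x,y)$ with $x\in C$ and $y\in D$.
\end{definition}

The symmetric position of $\rho$ gives $X(x,y)^*=X(x^*,y^*)$. Hence $A(C,D)$ is a $*$-algebra, even when $C,D$ are not stable under the modular group. This will be needed in section 2. For $B=\mathbb C^N$ we have $X(1_I,1_J)=\sum_{i\in I,j\in J}p_{ij}$.

Let $W_N$ be the inverse of the matrix $(N^{|\pi\vee\tau|})$ indexed by $NC(k)=NC(k,0)$, the join being taken among all partitions. The Weingarten formula of \cite{bco} extends as follows.

\begin{proposition}\label{wg}
The integral of $X(x_1,y_1)\ldots X(x_k,y_k)$ is equal to:
$$\sum_{\pi,\tau\in NC(k)}W_N(\pi,\tau)N^{|\pi|+|\tau|}\,\overline{T_\pi(x_1^*\otimes\ldots\otimes x_k^*)}\,T_\tau(y_1\otimes\ldots\otimes y_k)$$
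\end{proposition}

\begin{proof}
The operator $P=(id\otimes\int)\Phi^{\otimes k}$ is the orthogonal projection onto the span of the vectors $T_\pi^*1$. We have $T_\pi T_\tau^*=N^{k+|\pi\vee\tau|-|\pi|-|\tau|}$, because by (F1) the exponent can be computed in the case $B=\mathbb C^N$. Inverting this Gram matrix gives:
$$N^kP=\sum_{\pi,\tau}W_N(\pi,\tau)N^{|\pi|+|\tau|}T_\pi^*T_\tau$$

Now $\omega_x=N\langle\rho^{1/2}x^*\rho^{-1/2},\cdot\rangle$. Conjugation by $\rho^{1/2}$ is multiplicative and preserves $\psi$, so applying it to all the entries does not change the value of $T_\pi$. The formula follows.
\end{proof}

We use primes for the objects attached to a second pair $(B',\psi')$. The idea of comparing quantum groups through a common Weingarten matrix comes from \cite{bcz}, \cite{bbc}.

\begin{theorem}\label{transfer}
Assume that $\psi,\psi'$ have the same index, and let $\theta:C\to C'$ and $\zeta:D\to D'$ be $*$-isomorphisms between unital subalgebras of $B$ and $B'$. Then
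$$X(x,y)\to X'(\theta x,\zeta y)$$
extends to a Haar-preserving $*$-isomorphism $A(C,D)\simeq A'(C',D')$ if and only if $\theta,\zeta$ preserve the states.
\end{theorem}

\begin{proof}
The condition is necessary, since $X(x,1)=N\psi(x)$ and $X(1,y)=N\psi(y)$. If it holds, then by (\ref{tpi}) and Proposition \ref{wg} the two generating families have the same joint $*$-distribution. A polynomial $P$ in either family vanishes exactly when $\int P^*P=0$. So the two families satisfy the same relations.
\end{proof}

Recall from \cite{doi} that the twist $A^\sigma$ by a $2$-cocycle $\sigma$ is the coalgebra $A$, with product $[a][b]=\sum\sigma(a_1,b_1)\sigma^{-1}(a_3,b_3)[a_2b_2]$. By \cite[Section 3]{behy}, the algebras $A_{aut}(B)$ and $A_{aut}(B')$ are twists of each other when $\dim B=\dim B'$. The relative version is as follows.

\begin{theorem}\label{twist}
Assume $\dim B=\dim B'$, and let $\theta:C\to C'$ be a $*$-isomorphism between unital subalgebras, preserving the canonical traces of $B,B'$. Then there are a $2$-cocycle $\sigma$ and a Hopf algebra isomorphism
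$$F:A_{aut}(B)^\sigma\simeq A_{aut}(B')$$
such that $[a][b]=[ab]$ for $a,b\in A(C,C)$, and $F[X(x,y)]=X'(\theta x,\theta y)$ for $x,y\in C$.
\end{theorem}

\begin{proof}
We first extend the isomorphism of Theorem \ref{transfer} to a coalgebra isomorphism $F:A\to A'$. Fix $k$, and consider the assignment:
$$f_kT_\pi\xi\to f_k'T_\pi'\theta^{\otimes l}\xi\qquad(l\geq0,\ \xi\in C^{\otimes l},\ \pi\in NC(l,k))$$

By (F1), the scalar product of two vectors on the left is a combination of numbers $\langle\xi,T_\nu\eta\rangle$, with coefficients depending only on $N$ and on the partitions. By (\ref{tpi}), these numbers are preserved by $\theta$. So the assignment is a well-defined isometry between subspaces of $V_k$ and $V_k'$. Since $d_k=d_k'$, it extends to a unitary $U_k:V_k\to V_k'$.

For $\xi,\eta\in B^{\otimes l}$ let $u(\xi,\eta)=(\langle\xi,\cdot\rangle\otimes id)\Phi^{\otimes l}(\eta)$. By the Peter-Weyl theorem, we can define a coalgebra isomorphism by $F(u(\xi,\eta))=u'(U_k\xi,U_k\eta)$, for $\xi,\eta\in V_k$.

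Write the identity of $B^{\otimes l}$ as $\sum_iS_i^*S_i$, with intertwiners $S_i:B^{\otimes l}\to V_{k_i}$. Each $S_i$ is a combination of maps $f_{k_i}T_\pi$, and the same combinations $S_i'$ decompose the identity of $B'^{\otimes l}$. For $\xi,\eta\in C^{\otimes l}$ we obtain:
$$F(u(\xi,\eta))=\sum_iF(u(S_i\xi,S_i\eta))=\sum_iu'(S_i'\theta^{\otimes l}\xi,S_i'\theta^{\otimes l}\eta)=u'(\theta^{\otimes l}\xi,\theta^{\otimes l}\eta)$$

Here $\rho$ is central, so $X(x,y)=Nu(x^*,y)$. Thus $F$ is multiplicative on $A(C,C)$, and takes the required values on the generators.

Next, let $F_0:A^{\sigma_0}\simeq A'$ be any twisting. Then $F_0^{-1}F$ is a coalgebra automorphism of $A$. It preserves each simple subcoalgebra, as these have distinct dimensions $d_k^2$. By the Skolem-Noether theorem it has the form $a\to\sum\gamma(a_1)a_2\gamma^{-1}(a_3)$, with $\gamma$ convolution invertible and $\gamma(1)=1$. Hence the product $F^{-1}(F(a)F(b))$ is that of $A^\sigma$, where
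$$\sigma(a,b)=\sum\gamma(a_1)\gamma(b_1)\sigma_0(a_2,b_2)\gamma^{-1}(a_3b_3)$$
is a $2$-cocycle, cohomologous to $\sigma_0$. This finishes the proof.
\end{proof}

For a unitary group cocycle, the situation of \cite{bbc} is recovered with $B=\mathbb C[G]$ and $B'=\mathbb C_\sigma[G]$, by taking for $C,C'$ the algebra of a subgroup on which the cocycle is $1$.

\section{Permutations and deformed rotations}

The advantage of Theorem \ref{transfer} over a twisting is that $B'$ can be much smaller than $B$. Fix an integer $N\geq5$, define $q\in(0,1)$ by $q+q^{-1}=\sqrt N$, and set $\lambda_\pm=1+q^{\mp2}$. We have:
$$\lambda_++\lambda_-=\lambda_+\lambda_-=N,\qquad 1<\lambda_-<2,\qquad N-2<\lambda_+<N-1$$

The coordinate algebra of $SU_q(2)$ is generated by the entries of the unitary matrix $v=\left(\begin{smallmatrix}a&-qg^*\\ g&a^*\end{smallmatrix}\right)$. The coaction $x\to v(x\otimes1)v^*$ on $M_2(\mathbb C)$ preserves the state $\psi$ having density $\rho=diag(\lambda_+,\lambda_-)/N$. By \cite{sol}, its coefficients generate a copy of $A_{aut}(M_2(\mathbb C),\psi)$.

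\begin{theorem}\label{model}
For $2\leq n,m\leq N-2$, the variable $X(n,m,N)$ has the same law as the variable $ww^*$ over $SU_q(2)$, where:
$$w=\sum_{i,j=1}^2\sqrt{N\rho_{ii}}\,\xi_n(i)\xi_m(j)v_{ij},\qquad\xi_n=\frac{\left(\sqrt{n-\lambda_-},\sqrt{\lambda_+-n}\right)}{\sqrt{\lambda_+-\lambda_-}}$$
\end{theorem}

\begin{proof}
The index of $\psi$ is $Tr(\rho^{-1})=N$. The vector $\xi_n$ has norm one, and the projection $e_n$ onto it satisfies:
$$N\psi(e_n)=\frac{\lambda_+(n-\lambda_-)+\lambda_-(\lambda_+-n)}{\lambda_+-\lambda_-}=n$$

So Theorem \ref{transfer} applies to the two-dimensional algebras identified by $1_{\{1,\ldots,n\}}\to e_n$ and $1_{\{1,\ldots,m\}}\to e_m$. It maps $X(n,m,N)$ to $X(e_n,e_m)=ww^*$.
\end{proof}

The remaining parameters are elementary. If $n$ or $m$ belongs to $\{0,1,N-1,N\}$, then $X(n,m,N)$ is a projection, up to a sign and an additive constant. For $N=4$ and $n=m=2$, the above argument with $q=1$ and $e_2=E_{11}$ gives the variable $2|v_{11}|^2$ over $SU(2)$, which is uniform on $[0,2]$.

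\section{The free hypergeometric densities}

We keep $N\geq5$, and we fix $n\in\{0,\ldots,N\}$. Let $\chi(t)=(\lambda_+-t)(\lambda_--t)=t^2-Nt+N$. For real $m$ we set:
$$c(m)=1+\frac{(n-2)(m-2)}{N-4},\qquad b(m)=\frac{\chi(n)\chi(m)}{N(N-4)^2}$$

We define monic polynomials by $P_{-1}^m=0$, $P_0^m=1$ and $P_{k+1}^m=(x-c(m))P_k^m-b(m)P_{k-1}^m$. We also set:
$$\phi_k(t)=\frac{(\lambda_+-t)^{k+1}-(\lambda_--t)^{k+1}}{\lambda_+-\lambda_-}$$

Consider the linear forms $L_m,\widetilde L_m$ on $\mathbb C[x]$ given by:
$$L_m(x^k)=\sum_{\pi,\tau\in NC(k)}W_N(\pi,\tau)n^{|\pi|}m^{|\tau|},\qquad\widetilde L_m(P_k^m)=\frac{\phi_k(n)\phi_k(m)}{(4-N)^k\phi_k(0)}$$

For $m\in\{0,\ldots,N\}$ the form $L_m$ is the law of $X(n,m,N)$, by Proposition \ref{wg}. We will prove $L_m=\widetilde L_m$, by interpolation from non-integer values of $m$.

Call $m$ \emph{admissible} if there are projections $y_1,\ldots,y_N$ with $\sum_jy_j=m$, on a nonzero finite dimensional Hilbert space. The two operations on such families used below are those of \cite{krs}. For four projections, their effect on the spectrum of a partial sum was studied by Vol\v ci\v c \cite{vol}.

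\begin{lemma}\label{refl}
If $m$ is admissible then so is $N-m$, and for $f\in\mathbb C[x]$ we have:
\begin{equation}\label{r1}
L_{N-m}(f)=L_m(f(n-x))
\end{equation}
If in addition $m>1$, then $m'=m/(m-1)$ is admissible, and:
\begin{equation}\label{r2}
\frac{L_m(f(\frac xm))-(1-\frac{nm}N)f(0)}{m}=\frac{L_{m'}(f(1-\frac x{m'}))-(1-\frac{nm'}N)f(1)}{m'}
\end{equation}
\end{lemma}

\begin{proof}
The elements $z_j=\sum_{i\leq n}p_{ij}$ are projections of integral $n/N$, with sum $n$. We claim that, for any projections $y_j$ with sum $m$, the law of $\sum_jz_j\otimes y_j$ with respect to $\int\otimes\,tr$ is $L_m$. Here $tr$ is the normalized trace. Indeed, Proposition \ref{wg} gives
$$\int z_{j_1}\ldots z_{j_k}=\sum_{\pi,\tau}W_N(\pi,\tau)n^{|\pi|}\delta_\tau(j)$$
where $\delta_\tau(j)$ is $1$ if $j$ is constant on the blocks of $\tau$, and $0$ otherwise. By removing interval blocks one at a time we get $\sum_j\delta_\tau(j)y_{j_1}\ldots y_{j_k}=m^{|\tau|}$, which proves the claim. Applying it to the projections $1-y_j$ gives (\ref{r1}).

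Assume now $m>1$. Let $K$ be the external direct sum of the ranges of the $y_j$, with coordinate projections $E_j$. Let $Q$ be the range projection of the isometry $\xi\to m^{-1/2}(y_j\xi)_j$, and let $Q'=1-Q$. Since $1/m+1/m'=1$, we have:
$$E_jQE_j=E_j/m,\qquad E_jQ'E_j=E_j/m'$$

Hence $tr(Q)=1/m$ and $tr(Q')=1/m'$. Also, the operators $mQE_jQ$ and $m'Q'E_jQ'$ are projections on $QK$ and $Q'K$, with sums $m$ and $m'$. So $m'$ is admissible.

Consider the trace $\varphi=\int\otimes\,tr$ on $A_s(N)\otimes B(K)$, and the projection $Z=\sum_jz_j\otimes E_j$, which has trace $n/N$. The claim and the trace property give:
$$\frac1mL_m\left(f\left(\frac xm\right)\right)=\varphi(Qf(QZQ))=\varphi(Zf(ZQZ))+\left(\frac1m-\frac nN\right)f(0)$$

So the left side of (\ref{r2}) is $\varphi(Zf(ZQZ))$. In the same way, the right side is $\varphi(Zf(1-ZQ'Z))$. These numbers agree, because $ZQZ+ZQ'Z=Z$.
\end{proof}

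\begin{lemma}\label{cand}
We have $\widetilde L_0(f)=f(0)$. The forms $\widetilde L_m$ satisfy (\ref{r1}) for all $m$, and (\ref{r2}) for all $m>1$.
\end{lemma}

\begin{proof}
We have $c(N-m)=n-c(m)$ and $b(N-m)=b(m)$, hence $P_k^{N-m}(n-x)=(-1)^kP_k^m(x)$. Together with $\phi_k(N-m)=(-1)^k\phi_k(m)$, this gives (\ref{r1}).

For the other assertions, let $s_\pm=\frac{(\lambda_\pm-n)(\lambda_\pm-m)}{(4-N)\lambda_\pm}$. From $\lambda_++\lambda_-=\lambda_+\lambda_-=N$ we get:
\begin{equation}\label{spm}
s_++s_-=-c(m),\quad s_+s_-=b(m),\quad s_+-s_-=\frac{\lambda_+-\lambda_-}{4-N}\left(1-\frac{nm}N\right)
\end{equation}

With $r=k+1$, the recurrence gives $(s_+-s_-)P_k^m(0)=s_+^r-s_-^r$. We now use the identity
$$\frac{(n_+-n_-)(m_+-m_-)}{l_+-l_-}-\frac{n_+m_+}{l_+}+\frac{n_-m_-}{l_-}=\frac{l_+l_-}{l_+-l_-}\left(\frac{n_+}{l_+}-\frac{n_-}{l_-}\right)\left(\frac{m_+}{l_+}-\frac{m_-}{l_-}\right)$$
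with $n_\pm=(\lambda_\pm-n)^r$, $m_\pm=(\lambda_\pm-m)^r$ and $l_\pm=\lambda_\pm^r$. After dividing by $(4-N)^k(\lambda_+-\lambda_-)$, it becomes
\begin{equation}\label{key}
\widetilde L_m(P_k^m)-\left(1-\frac{nm}N\right)P_k^m(0)=C_k\,g(m)
\end{equation}
where $g(m)=(1-m/\lambda_+)^r-(1-m/\lambda_-)^r$, and $C_k$ does not depend on $m$. Since $g(0)=0$, the form $\widetilde L_0$ is the evaluation at $0$.

Finally, $1/m+1/m'=1$ implies:
$$\frac{c(m)}m+\frac{c(m')}{m'}=1,\qquad\frac{b(m)}{m^2}=\frac{b(m')}{m'^2},\qquad\frac1{m'}-\frac1{\lambda_\pm}=-\left(\frac1m-\frac1{\lambda_\mp}\right)$$

It is enough to check (\ref{r2}) for $f(x)=m^{-k}P_k^m(mx)$. The first two equalities give $f(1-x/m')=(-m')^{-k}P_k^{m'}(x)$. So by (\ref{key}) the two sides of (\ref{r2}) are $C_kg(m)/m^r$ and $(-1)^kC_kg(m')/m'^r$. These agree by the third equality.
\end{proof}

\begin{theorem}\label{moments}
For $N\geq5$, $0\leq n,m\leq N$ and $k\geq0$ we have:
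$$\int P_k^m(X(n,m,N))=\frac{\phi_k(n)\phi_k(m)}{(4-N)^k\phi_k(0)}$$
\end{theorem}

\begin{proof}
Let $\Sigma$ be the set of admissible $m$ with $L_m=\widetilde L_m$. By the two lemmas, $\Sigma$ contains $0$, and is stable under $m\to N-m$ and, for $m>1$, under $m\to m'$.

The map $m\to N-m'=m-\chi(m)/(m-1)$ is increasing on $(1,\infty)$, and fixes $\lambda_+$. Hence the orbit of $N\in\Sigma$ stays above $\lambda_+$, and is strictly decreasing. So $\Sigma$ is infinite. Since $L_m(P_k^m)$ and $\widetilde L_m(P_k^m)$ are polynomials in $m$, they are equal for all $m$.
\end{proof}

We now recover the measure. The law of $X(n,m,N)$ is symmetric in $n,m$, and $X(n,N-m,N)$ has the law of $n-X(n,m,N)$. So we may assume $2\leq n,m\leq N/2$. We write $c=c(m)$, $R=\sqrt{b(m)}>0$, $\kappa=\sqrt{1-4/N}$, and:
$$\alpha=\sqrt{\frac{\lambda_+-n}{n-\lambda_-}},\quad\beta=\sqrt{\frac{\lambda_+-m}{m-\lambda_-}},\quad(t_1,t_2,t_3,t_4)=\left(-q\alpha\beta,-\frac q{\alpha\beta},\frac{q\alpha}\beta,\frac{q\beta}\alpha\right)$$

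Let $T$ be the family of numbers $t_iq^{2j}$ with $1\leq i\leq4$ and $j\geq0$, counted with multiplicities. We have $1\leq\alpha,\beta\leq q^{-1}$. So $t_1$ has the largest modulus in $T$, and all the other members have modulus at most $1$.

\begin{theorem}\label{law}
For $N\geq5$ and $2\leq n,m\leq N/2$, the law of $X(n,m,N)$ is
$$\left(1-\frac{nm}{N}\right)_+\delta_0+\frac{\kappa}{2\pi}\,\sqrt{4R^2-(x-c)^2}\,\sum_{t\in T}\frac{dx}{|x-c-R(t+t^{-1})|}$$
where the second term is supported on $[c-2R,c+2R]$.
\end{theorem}

\begin{proof}
Let $Y=(X(n,m,N)-c)/R$, and define the Chebyshev polynomials by $\sum_kU_k(y)t^k=(1+t^2-ty)^{-1}$. Then $P_k^m(X(n,m,N))=R^kU_k(Y)$. In Theorem \ref{moments} we substitute
$$\lambda_\pm-n=\pm\alpha^{\pm1}\sqrt{-\chi(n)},\quad\lambda_\pm-m=\pm\beta^{\pm1}\sqrt{-\chi(m)},\quad\lambda_\pm=q^{\mp1}\sqrt N$$
and $\kappa=(N-4)/(\lambda_+-\lambda_-)$. This gives:
$$\int U_k(Y)=\kappa R\,\frac{t_3^{k+1}+t_4^{k+1}-t_1^{k+1}-t_2^{k+1}}{1-q^{2k+2}}=\kappa R\sum_{t\in T}|t|\,t^k$$

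For real $t\neq0$, consider the following affine image of a free Poisson law:
$$\nu_t=1_{[-2,2]}(y)\frac{\sqrt{4-y^2}}{2\pi(1+t^2-ty)}\,dy+(1-t^{-2})_+\delta_{t+t^{-1}}$$

We have $\int U_k\,d\nu_t=t^k$. For $|t|<1$ this holds because the $U_k$ are orthonormal for the semicircle law, and for $|t|=1$ it follows by dominated convergence. For $|t|>1$ the density contributes $t^{-k-2}$, and the atom contributes $t^k-t^{-k-2}$. A compactly supported measure is determined by its moments, so:
\begin{equation}\label{mix}
{\rm law}(Y)=\kappa R\sum_{t\in T}|t|\,\nu_t,\qquad\kappa R\sum_{t\in T}|t|=1
\end{equation}

The change of variables $x=c+Ry$ gives the density. Only $t_1$ can produce an atom. We have $Rt_1=s_+$ and $R/t_1=s_-$, so (\ref{spm}) gives its position and its mass:
\begin{equation}\label{atom}
c+R(t_1+t_1^{-1})=0,\qquad\kappa R|t_1|(1-t_1^{-2})=1-\frac{nm}N
\end{equation}
This completes the proof.
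\end{proof}

For $n=m=\sqrt N$ the support is $[0,4n/(n+2)]$, in agreement with \cite{bcz}. (In \cite[Theorem 3.4]{bbc} the factor $(n+1)^k$ should read $(n+2)^k$, as the case $k=1$ shows.)

The series can also be written as a product. Let $(z)_\infty=\prod_{j\geq0}(1-zq^{2j})$.

\begin{proposition}
With $x=c+2R\cos\theta$ and $z=e^{i\theta}$, the continuous part of the above law is a constant multiple of $w(z)\,d\theta$, where $w$ is the Askey-Wilson weight:
$$w(z)=\frac{(z^2)_\infty(z^{-2})_\infty}{\prod_{i=1}^4(t_iz)_\infty(t_i/z)_\infty}$$
\end{proposition}

\begin{proof}
By (\ref{mix}), we must show that $F(z)=w(z)/(z-z^{-1})$ is proportional to:
$$E(z)=\sum_{t\in T}\frac{|t|(z-z^{-1})}{(1-tz)(1-t/z)}=\sum_{t\in T}{\rm sgn}(t)\left(\frac1{1-tz}-\frac1{1-t/z}\right)$$

Both functions change sign under $z\to1/z$. Since $t_1t_2=t_3t_4=q^2$, telescoping shows that both are invariant under $z\to q^2z$. For generic $\alpha,\beta>0$, the poles of $E$ are simple, and are poles of $F$. The zeros of $F$ are simple and lie in $\pm q^{\mathbb Z}$, where $E$ vanishes by the two symmetries. So $E/F$ is holomorphic on the torus $\mathbb C^*/q^{2\mathbb Z}$, hence constant. The other values of $\alpha,\beta$ follow by continuity.
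\end{proof}

This is the weight which appears over $SU_q(2)$ in \cite[Theorem 5.3]{koo} and \cite{kve}, as Theorem \ref{model} leads one to expect.

\section{Superconvergence}

The weak convergence of $X(n,m,N)$ to free Poisson and semicircle laws is studied in \cite[Theorem 3.5]{bbc}, in the second case for $n/N\to\nu\in(0,1)$ and $m/N\to0$. We show that supports and densities converge as well, which is superconvergence in the sense of \cite{bvo}. For the semicircle limit we only need a condition on the variance $\Sigma^2=\frac{nm(N-n)(N-m)}{N^2(N-1)}$.

\begin{theorem}
Let $X=X(n,m,N)$.
\begin{enumerate}
\item If $\Sigma\to\infty$, the law of $(X-nm/N)/\Sigma$ eventually has a density, supported on an interval with endpoints $\pm2+O(1/\Sigma)$. These densities converge uniformly on $\mathbb R$ to the semicircle density.
\item If $n,m\to\infty$ and $nm/N\to\lambda\in(0,\infty)$, the mass of the law of $X$ at $0$ tends to $(1-\lambda)_+$. The rest of the law has a density, supported on an interval with endpoints tending to $(1\pm\sqrt\lambda)^2$. These densities converge to the free Poisson density, uniformly on $\mathbb R$ if $\lambda\neq1$, and uniformly away from $0$ if $\lambda=1$.
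\end{enumerate}
In both cases the densities extend analytically to a complex neighborhood of any compact subset of the open limiting interval, and converge uniformly there.
\end{theorem}

\begin{proof}
(1) By symmetry we may assume $n,m\leq N/2$. We have $nm/N\geq\Sigma^2$. Since $\kappa R|t_1|\leq1$, formula (\ref{atom}) gives $t_1^{-2}\geq nm/N$ once $nm\geq N$. So $|t|\leq1/\Sigma$ for all $t\in T$.

By (\ref{mix}), the density of $Y$ is the semicircle density, multiplied by a convex combination of the functions $(1+t^2-ty)^{-1}$. This factor is analytic and equal to $1+O(1/\Sigma)$ on any fixed disc. In particular $Y$ has mean $O(1/\Sigma)$ and variance $1+O(1/\Sigma)$, and standardizing $Y$ gives the result.

(2) Here $n/N,m/N\to0$, so $c\to1+\lambda$, $R\to\sqrt\lambda$ and $\kappa\to1$. We have $q^2\alpha^2\leq4/(n-2)\to0$, and likewise $q\beta\to0$, so $t_2,t_3,t_4\to0$. Also $q\to0$, and $t_1$ is bounded by (\ref{mix}). Hence the moduli of the members of $T$ other than $t_1$ have a sum tending to $0$. By (\ref{atom}), the density is
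$$\frac\kappa{2\pi}\sqrt{4R^2-(x-c)^2}\left(\frac1x+\varepsilon(x)\right)$$
where $\varepsilon$ is analytic and tends uniformly to $0$ on any fixed disc. This gives the result.
\end{proof}

For several variables, we replace the exact formula by a norm estimate. Let $H=\mathbb C^N$, now with its standard scalar product. Let $\mathcal F$ be the full Fock space over $H\otimes H=M_N(\mathbb C)$, with vacuum $\Omega$. For a real matrix $a$, let $\ell(a)$ be the left creation operator, and let $\Lambda(a)$ multiply the first tensor factor entrywise by $a$, with $\Lambda(a)\Omega=0$. We compare the operators
$$Z(a)=\sum_{ij}a_{ij}p_{ij},\qquad\Pi(a)=\frac{\ell(a)+\ell(a)^*}{\sqrt N}+\Lambda(a)$$
acting on $L^2(A_s(N))$ and on $\mathcal F$. By \cite[Lecture 13]{nsp}, we have $\Pi(a)=\sum a_{ij}(\pi_{ij}-1/N)$, where the $\pi_{ij}$ are freely independent free Poisson variables of parameter $1/N$. The vacuum is cyclic and tracial for these variables, so it defines a faithful state on the $C^*$-algebra that they generate.

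Let $|a|$ be the largest Euclidean norm of a row or a column of $a$.

\begin{proposition}\label{coupling}
For $N\geq5$ there is an isometry $\iota:L^2(A_s(N))\to\mathcal F$, with $\iota1=\Omega$, such that
$$\|\Pi(a)\iota-\iota Z(a)\|\leq C|a|/\sqrt N$$
for every real $a$ with zero row and column sums. Here $C$ is an absolute constant.
\end{proposition}

\begin{proof}
As in the proofs of rapid decay \cite{ver}, we split the multiplication according to the fusion rules. By (F2) we have $N-3\leq d_{k+1}/d_k\leq N$. On $\oplus_kH^{\otimes k}$ let $\ell_i$ be the left creation by $e_i$, and let $E_i=\ell_i\ell_i^*$. Writing $\mathcal F=\oplus_kH^{\otimes k}\otimes H^{\otimes k}$, we have $\ell(a)=\sum a_{ij}\ell_i\otimes\ell_j$ and $\Lambda(a)=\sum a_{ij}E_i\otimes E_j$.

\emph{Step 1.} For $k\geq1$, define intertwiners $J:V_1\otimes V_k\to V_k$ and $K:V_1\otimes V_k\to V_{k-1}$ by restricting the following intertwiners, defined on $H\otimes V_k$:
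$$e_i\otimes\eta\to f_kE_i\eta,\qquad e_i\otimes\eta\to\ell_i^*\eta$$

These two maps send $(\sum_ie_i)\otimes\eta$ to $\eta$ and to $0$. By Schur's lemma $KK^*=\sum_i\ell_i^*f_k\ell_i$ is a scalar on $V_{k-1}$, and taking the trace gives $KK^*=d_k/d_{k-1}$. Likewise $\sum_i(f_kE_if_k)^2=h_kf_k$ for a scalar $h_k\leq1$, and $JJ^*$ is the scalar $\gamma_k=h_k-1/N$.

The positive operators $f_kE_if_k$ have rank at most $d_{k-1}$, and their traces add up to $d_k$. By Cauchy-Schwarz, $h_kd_k\geq d_k^2/(Nd_{k-1})$. Hence $h_k\geq1-3/N$, and so:
\begin{equation}\label{small}
1-\frac4N\leq\gamma_k\leq1,\qquad\sum_if_kE_i(1-f_k)E_if_k\leq\frac3N
\end{equation}

By (F2), we have the following decomposition of the identity of $V_1\otimes V_k$:
\begin{equation}\label{dec}
1=f_{k+1}+\gamma_k^{-1}J^*J+\frac{d_{k-1}}{d_k}K^*K
\end{equation}

\emph{Step 2.} For $\xi\in H^{\otimes k}\otimes H^{\otimes k}$ let $u(\xi)=\sum\xi_{i_1\ldots i_k,j_1\ldots j_k}p_{i_1j_1}\ldots p_{i_kj_k}$. By the Schur orthogonality relations, the formula $\iota u(\xi)=d_k^{-1/2}\xi$ for $\xi\in V_k\otimes V_k$ defines an isometry, with range projection $G=\oplus_kf_k\otimes f_k$.

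We have $Z(a)u(\xi)=u(\ell(a)\xi)$ and $a\in V_1\otimes V_1$. All the above intertwiners are real, so (\ref{dec}) gives, for $\xi\in V_k\otimes V_k$:
$$\iota Z(a)\iota^*\xi=\sqrt{\frac{d_k}{d_{k+1}}}\,G\ell(a)\xi+\gamma_k^{-1}G\Lambda(a)\xi+\sqrt{\frac{d_{k-1}}{d_k}}\,\ell(a)^*\xi$$

For $k=0$ only the first term is present. Each term shifts the degree by a fixed amount, so it suffices to make estimates which are uniform in $k$. We have $\|\ell(a)\|\leq\sqrt N|a|$ and $\|\Lambda(a)\|\leq|a|$. So replacing the three coefficients by $N^{-1/2},1,N^{-1/2}$ costs $O(|a|/N)$.

\emph{Step 3.} It remains to remove $G$, which has no effect when $k=0$. Let $k\geq1$ and $\|\xi\|=1$. Since $1-f\otimes f=(1-f)\otimes1+f\otimes(1-f)$, by symmetry we may consider the first leg only. We use the inequality:
$$\Big\|\sum A_i\otimes B_i\Big\|^2\leq\Big\|\sum A_i^*A_i\Big\|\,\Big\|\sum B_iB_i^*\Big\|$$

With $A_i=(1-f_k)E_if_k$ and $B_i=\sum_ja_{ij}E_j$, it gives, by (\ref{small}):
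$$\|((1-f_k)\otimes1)\Lambda(a)\xi\|^2\leq3|a|^2/N$$

Next, let $M_i=\sum_ja_{ij}\ell_j$, so that $\|M_i\|\leq|a|$. We have $\|\sum E_i\otimes M_i\|\leq|a|$, because the $E_i$ are pairwise orthogonal projections. We have $\|\sum\ell_i^*\otimes M_i\|^2\leq N|a|^2$, by the above inequality. Thus (\ref{dec}) gives:
\begin{align*}
\|((1-f_{k+1})\otimes1)\ell(a)\xi\|^2&=\gamma_k^{-1}\Big\|\sum_i(f_kE_i\otimes M_i)\xi\Big\|^2+\frac{d_{k-1}}{d_k}\Big\|\sum_i(\ell_i^*\otimes M_i)\xi\Big\|^2\\
&\leq\left(5+\frac N{N-3}\right)|a|^2
\end{align*}

Since $\ell(a)$ carries the coefficient $N^{-1/2}$, both errors are $O(|a|/\sqrt N)$.
\end{proof}

Recall that a sequence of families converges \emph{strongly} if, for any polynomial in the family, both the integral and the operator norm converge.

\begin{theorem}
Fix $r,s$. Let $I_1,\ldots,I_r$ and $J_1,\ldots,J_s$ be two families of disjoint subsets of $\{1,\ldots,N\}$, whose sizes tend to infinity with $N$.
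\begin{enumerate}
\item Assume that both families are partitions, and that $|I_i||J_j|/N\to\infty$ for all $i,j$. Let $(\xi_i)_{i<r}$ and $(\eta_j)_{j<s}$ be real orthonormal bases of the spaces of vectors of sum zero which are constant on the respective blocks. Then the variables $\sqrt NZ(\xi_i\otimes\eta_j)$ converge strongly to a free semicircular family.
\item Assume that $|I_i||J_j|/N\to\lambda_{ij}\in(0,\infty)$. Then the variables $X(1_{I_i},1_{J_j})$ converge strongly to freely independent free Poisson variables, of parameters $\lambda_{ij}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Call the variables $Z_{ij}$. It is enough to find, for each $N$, operators $\Pi_{ij}$ in the algebra generated by the $\Pi(a)$, which have exactly the limiting joint law and satisfy $\|\Pi_{ij}\iota-\iota Z_{ij}\|\to0$. Indeed, we then have $\|P(\Pi)\iota-\iota P(Z)\|\to0$ for any polynomial $P$. This gives the convergence of the moments, and the upper bound on the norms. The lower bound follows from the convergence of the moments, the limiting state being faithful.

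(1) We have $\|\xi_i\|_\infty^2\leq1/\min_k|I_k|$ and $\|\eta_j\|_\infty^2\leq1/\min_k|J_k|$. So $a=\sqrt N\xi_i\otimes\eta_j$ satisfies $|a|=o(\sqrt N)$ and $\|\Lambda(a)\|\to0$. By Proposition \ref{coupling}, we can take $\Pi_{ij}=\Pi(a)-\Lambda(a)=\ell(\xi_i\otimes\eta_j)+\ell(\xi_i\otimes\eta_j)^*$. These operators form a free semicircular family. They need not lie in the above algebra, but the argument only uses the faithfulness of the vacuum state on the $C^*$-algebra that they generate, which holds as well \cite[Lecture 7]{nsp}.

(2) Write $I=I_i$, $J=J_j$, $n=|I|$, $m=|J|$, and note that $n/N,m/N\to0$. The matrix $a=(1_I-n/N)\otimes(1_J-m/N)$ satisfies $Z_{ij}=Z(a)+nm/N$ and $|a|=o(\sqrt N)$. The difference $a-1_{I\times J}$ has entries $o(1)$ and Hilbert-Schmidt norm $o(\sqrt N)$, so $\|\Pi(a)-\Pi(1_{I\times J})\|\to0$. With $\zeta=1_{I\times J}/\sqrt{nm}$, we can therefore take:
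$$\Pi_{ij}=\sqrt{\lambda_{ij}}\,(\ell(\zeta)+\ell(\zeta)^*)+\Lambda(1_{I\times J})+\lambda_{ij}$$

The rectangles $I_i\times J_j$ are disjoint, so these operators have the required joint law. They are sums of the variables $\pi_{kl}$ of the above construction, with the parameter $1/N$ replaced by $\lambda_{ij}/(nm)$ on $I_i\times J_j$. So the vacuum state is again faithful.
\end{proof}

\section{Concluding remarks}

Theorem \ref{moments} is an identity between rational functions of $n,m,N$. By Proposition \ref{wg}, it therefore gives the moments of $X(e,f)$ for any two projections $e,f\in B$ and any state of index $N>4$, with $n=N\psi(e)$ and $m=N\psi(f)$. For instance $d\sum_{i\leq k,j\leq l}u_{ij}^2\in A_o(d)$ has the law of $X(kd,ld,d^2)$, which is now explicit. Two questions are left open:
\begin{enumerate}
\item Is there a closed formula for the Haar functional on $A(C,D)$ when $C$ or $D$ has dimension at least $3$? We have identified these algebras for different choices of $B$, and found strong limits, but our exact computation concerns $C\simeq D\simeq\mathbb C^2$.
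\item Can the twisting be removed entirely, after completion? For the reduced $C^*$-algebras this fails in general, by Voigt \cite{voi}. For the von Neumann algebras the question is raised in \cite{behy}, and Theorem \ref{twist} gives only an isomorphism between subalgebras.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{ba1}T. Banica, Symmetries of a generic coaction, {\em Math. Ann.} {\bf 314} (1999), 763--780.

\bibitem{ba2}T. Banica, Quantum groups and Fuss-Catalan algebras, {\em Comm. Math. Phys.} {\bf 226} (2002), 221--232.

\bibitem{ba3}T. Banica, Normal random variables, arXiv:2609.06859.

\bibitem{bbc}T. Banica, J. Bichon and S. Curran, Quantum automorphisms of twisted group algebras and free hypergeometric laws, arXiv:1002.3146.

\bibitem{bco}T. Banica and B. Collins, Integration over quantum permutation groups, {\em J. Funct. Anal.} {\bf 242} (2007), 641--657.

\bibitem{bcz}T. Banica, B. Collins and P. Zinn-Justin, Spectral analysis of the free orthogonal matrix, {\em Int. Math. Res. Not.} (2009), 3286--3309.

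\bibitem{bvo}H. Bercovici and D. Voiculescu, Superconvergence to the central limit and failure of the Cram\'er theorem for free random variables, {\em Probab. Theory Related Fields} {\bf 103} (1995), 215--222.

\bibitem{bra}M. Brannan, Strong asymptotic freeness for free orthogonal quantum groups, arXiv:1309.0772.

\bibitem{behy}M. Brannan, F. Elzinga, S.J. Harris and M. Yamashita, Crossed product equivalence of quantum automorphism groups of finite dimensional $C^*$-algebras, arXiv:2202.04714.

\bibitem{dva}A. De Rijdt and N. Vander Vennet, Actions of monoidally equivalent compact quantum groups and applications to probabilistic boundaries, {\em Ann. Inst. Fourier} {\bf 60} (2010), 169--216.

\bibitem{doi}Y. Doi, Braided bialgebras and quadratic bialgebras, {\em Comm. Algebra} {\bf 21} (1993), 1731--1749.

\bibitem{fpi}P. Fima and L. Pittau, The free wreath product of a compact quantum group by a quantum automorphism group, arXiv:1507.06107.

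\bibitem{kve}H.T. Koelink and J. Verding, Spectral analysis and the Haar functional on the quantum $SU(2)$ group, arXiv:math/9412225.

\bibitem{koo}T.H. Koornwinder, Askey-Wilson polynomials as zonal spherical functions on the $SU(2)$ quantum group, {\em SIAM J. Math. Anal.} {\bf 24} (1993), 795--813.

\bibitem{krs}S.A. Kruglyak, V.I. Rabanovich and Yu.S. Samoilenko, On sums of projections, {\em Funct. Anal. Appl.} {\bf 36} (2002), 182--195.

\bibitem{nsp}A. Nica and R. Speicher, Lectures on the combinatorics of free probability, Cambridge Univ. Press (2006).

\bibitem{pit}L. Pittau, The free wreath product of a discrete group by a quantum automorphism group, arXiv:1407.3452.

\bibitem{sol}P.M. So\l tan, Quantum $SO(3)$ groups and quantum group actions on $M_2$, {\em J. Noncommut. Geom.} {\bf 4} (2010), 1--28.

\bibitem{ver}R. Vergnioux, The property of rapid decay for discrete quantum groups, {\em J. Operator Theory} {\bf 57} (2007), 303--324.

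\bibitem{voi}C. Voigt, On the structure of quantum automorphism groups, {\em J. Reine Angew. Math.} {\bf 732} (2017), 255--273.

\bibitem{vol}J. Vol\v ci\v c, Constant-sized self-tests for maximally entangled states and single projective measurements, arXiv:2306.13498.

\bibitem{wan}S. Wang, Quantum symmetry groups of finite spaces, {\em Comm. Math. Phys.} {\bf 195} (1998), 195--211.

\end{thebibliography}

\end{document}
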